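# Coexisting screening lengths in dilute ionic fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The range of the forces that an electrolyte transmits is set by the decay of its correlations. For a symmetric salt in a hard sphere solvent, approximate theories predict that ions and solvent can have different asymptotic decay lengths. We determine without any closure when this happens in a sufficiently dilute salt, for arbitrary diameters, integer valences, and temperature. We prove that every pair correlation function is one Yukawa term with factorized effective charges, plus a remainder that decays at almost twice the Debye rate or faster. The only hypothesis is a clustering property of the pure solvent, which we prove at low solvent density. Two decay lengths coexist if and only if the effective charge of the solvent vanishes. This establishes coexistence for symmetric salts. It also shows that coexistence occurs in mixed salts without any symmetry, at a composition fixed by Kirkwood-Buff integrals.

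---

Electrolytes mediate forces between colloids and between surfaces over distances that are determined by their bulk correlations. Surface force measurements on mixtures of ions and solvent show that the decay of these forces responds strongly to composition [1]. To interpret such data, one has to know which species carries which decay length.

In a generic mixture, all pair correlation functions inherit one leading pole from the Ornstein-Zernike equation [2]. Dressed ion theory writes the corresponding term as a Yukawa interaction between effective charges [3]. Coupette, Lee, and Härtel pointed out an exception [4]. In a hard sphere ion-solvent mixture (HISM) whose ions differ only in sign, the solvent does not couple to the charge mode. Two asymptotic lengths then coexist, provided that the charge length $\lambda_{\rm cc}$ exceeds the density length $\lambda_{\rm dd}$. They obtained this inequality from a mean-field functional and from simulations at finite range. They also concluded that unequal ion sizes restore a common asymptotic decay.

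Decay lengths have since been computed with improved functionals and simulations [5], and with machine-learned functionals that include the solvent for symmetric salts [6]. Symmetry alone, however, does not order $\lambda_{\rm cc}$ and $\lambda_{\rm dd}$, and neither a closure nor data at finite range controls the limit $r\to\infty$. On the rigorous side, dilute Coulomb fluids are known to cluster exponentially on a length close to the Debye length $\lambda_{\rm D}$ [7,8]. This upper bound is common to all species, so it cannot tell two lengths apart. To our knowledge, coexistence has not been proved for any three-dimensional ionic fluid.

In this Letter, we derive a necessary and sufficient condition for coexistence in dilute salts, starting from the partition function. We show that the Debye pole exists, is simple, and is the only singularity up to almost twice the Debye rate. The solvent therefore either shares the ionic decay length or has one that is at most about half as long. Evaluating the residue proves coexistence in the model of Ref. [4] and shows that symmetry is not required. The technical estimates are proved in the appended Supplemental Material (Secs. S1–S4).

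We consider a solvent $\nu=0$ with valence $Z_0=0$ and finitely many ion species with integer valences $Z_\nu\neq0$. A common divisor of the valences is absorbed in the Bjerrum length $\lambda_{\rm B}$. The diameters $d_\nu>0$ are arbitrary, $d_{\nu\nu'}=(d_\nu+d_{\nu'})/2$, and

$$
\frac{v_{\nu\nu'}(r)}{k_{\rm B}T}=\begin{cases}\infty & r<d_{\nu\nu'}\\ \lambda_{\rm B}Z_\nu Z_{\nu'}/r & r\ge d_{\nu\nu'}.\end{cases}\tag{1}
$$

The bulk state, with densities $\rho_\nu$ and total correlation functions $h_{\nu\nu'}$, is the limit of neutral grand canonical ensembles in periodic cubes. Their side $L$ runs through multiples of $\lambda_{\rm D}$.

The pure solvent has activity $z_0$ and density $n_0$. Let $I_\nu(x)$ be 1 if a sphere of species $\nu$ fits into it at $x$, and 0 otherwise. We require that the cumulants of these variables have an isotropic bulk limit and obey

$$
\int\big|\langle I_{\nu_1}(0);I_{\nu_2}(x_2);\dots;I_{\nu_m}(x_m)\rangle_0\big|\,e^{\tau/\ell_0}\,{\rm d}x_2\cdots{\rm d}x_m\le C^m m!\tag{2}
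$$

for some $\ell_0$ and $C$, uniformly in $L$. Here $\tau$ is the length of the shortest connected set that contains the points. This condition does not involve electrostatics. It holds for $4\pi z_0d_0^3/3<1/e$ (Sec. S1), and for denser solvents it is our hypothesis.

We write the ion activities as $z_\nu=n_\nu/\langle I_\nu\rangle_0$, with nominal densities that satisfy $\sum_\nu n_\nu Z_\nu=0$. Their sum $n$ over the ions is small, and the fractions $n_\nu/n$ stay away from zero. We define

$$
\lambda_{\rm D}^{-2}=4\pi\lambda_{\rm B}\sum_\nu n_\nu Z_\nu^2,\qquad G_\nu=\int h^\infty_{0\nu}(r)\,{\rm d}^3r,\tag{3}
$$

where $h^\infty_{0\nu}$ is the correlation function of the pure solvent around one uncharged sphere of diameter $d_\nu$. Thus $G_\nu$ is a Kirkwood-Buff integral. As in Ref. [4], $1/\lambda_{\nu\nu'}$ is the distance from the real axis to the nearest singularity of the Fourier transform $\hat h_{\nu\nu'}(k)$.

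To derive these singularities, we measure lengths in units of $\lambda_{\rm D}$. The coupling is then $g=4\pi\lambda_{\rm B}/\lambda_{\rm D}$, with $g\sum_\nu n_\nu Z_\nu^2=1$, and dilution means $g\to0$. We fix $\mu\in(3/4,1)$, set $\sigma=(1-\mu)/4$, and split the Coulomb kernel at a small auxiliary length $a$,

$$
\frac1{k^2}=\frac1{D(k)}+\hat v_{\rm s}(k),\qquad D(k)=k^2(1+a^2k^2)^2.\tag{4}
$$

Positive constants $C,c$ are independent of $a$, $g$, and $L$. The symbol $o(1)$ refers to $g\to0$ followed by $a\to0$. Physical quantities do not depend on $a$, so for them this is simply the dilute limit.

The hard cores and $v_{\rm s}$ define a reference fluid. The remaining interaction is generated by a Gaussian field $\phi$ with action $\frac12(\phi,D\phi)$, whose uniform mode enforces neutrality [7,8]. After the solvent is integrated out, the reference fluid has the Mayer series

$$
\ln\Xi_{\rm ref}[\phi]={\rm const}+\int M({\rm d}\gamma)\,e^{i\sqrt g\,\phi(\gamma)},\qquad\phi(\gamma)=\sum_{i\in\gamma}Z_i\phi(x_i).\tag{5}
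$$

Per unit volume, the clusters $\gamma$ with $m\ge1$ ions satisfy

$$
\int_m|M|({\rm d}\gamma)\,e^{8\tau(\gamma)}\le Cn\,(Ca^2)^{m-1},\tag{6}
$$

even if they include one or two marked solvent spheres (Sec. S1). The same series with one or two marked particles gives the density $O_\nu(x)$ and the truncated pair density $O_{\nu\nu'}(x,y)$ of the reference fluid in the field. Averaging over $\phi$ with the weight $\Xi_{\rm ref}$ yields $\rho_\nu=\langle O_\nu\rangle$ and

$$
\rho_\nu\rho_{\nu'}h_{\nu\nu'}(x-y)=\langle O_\nu(x);O_{\nu'}(y)\rangle+\langle O_{\nu\nu'}(x,y)\rangle.\tag{7}
$$

Equation (5) has period $p=2\pi/\sqrt g$ in $\phi$, so the field can pass between equivalent minima. Following Refs. [7,9], we tile space with unit cells $B$. On each cell, let $s$ be the multiple of $p$ closest to the mean of $\phi$. Let $\eta$ denote the jumps of $s$ across faces, and let $S$ be $s$ convolved with a smooth normalized bump of radius $1/2$. We set $u=\phi-s$ and $\psi=\phi-S$.

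The Gaussian part of the action for $\psi$ has the kernel $D+1$. We write $\psi=T*\xi$ with a kernel $T$ of finite range, chosen in Sec. S2 such that

$$
1-\hat K:=(D+1)\hat T^2=\frac{k^2+\kappa_a^2}{k^2+9}\,\Omega(k),\qquad c\le|\Omega|\le C,\tag{8}
$$

for $|{\rm Im}\,k|\le2$, where $\kappa_a=1+o(1)$. The field measure then becomes a product measure for the variables $(\xi,\eta)$ of the cells, in which $\xi$ is white noise, times the weight

$$
\prod_{\{B,B'\}}e^{b_{BB'}}\prod_\alpha(1+f_\alpha).\tag{9}
$$

Here $b_{BB'}$ is the part of $\frac12(\xi,K\xi)$ that couples $B$ and $B'$, with $B=B'$ included. Each factor $f_\alpha$ depends on finitely many cells, and together they contain all non-Gaussian effects (Sec. S3).

The central step adapts Spencer's method of decoupling planes [10]. We assign a complex number $t_j$ to each plane $x_1=j$ between cells. For a factor that depends on the set of cells $X$, let $t_X$ be the product of the $t_j$ over all planes that divide $X$. We deform Eq. (9) by

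$$
e^b\to1+t_Xb+t_X^2(e^b-1-b),\qquad f_\alpha\to\zeta\,t_X^2f_\alpha.\tag{10}
$$

The physical fluid has $t_j=\zeta=1$. Section S4 shows that averages are analytic for $|t_j|\le e^\mu$ and $|\zeta|\le1/\epsilon_1$, where $\epsilon_1=o(1)$. For observables $A,A'$ on the cell sets $X,X'$, they obey $|\langle A\rangle|\le C^{|X|}\|A\|$ and

$$
|\langle A;A'\rangle-\langle A;A'\rangle_{\rm prod}|\le\epsilon\,C^{|X|+|X'|}\|A\|\|A'\|\,e^{-\sigma\,{\rm dist}(X,X')}.\tag{11}
$$

The norm is a fixed high moment in the product measure. The constant $\epsilon$ can be made arbitrarily small without changing $C$ in this equation.

The covariance $\mathcal G=\langle\xi;\xi\rangle$ is thus close to the identity, and its Neumann inverse decays as $e^{-\sigma r/2}$. Let $K_t$ have the blocks $t_{\{B,B'\}}K_{BB'}$. We define a self-energy, a vertex, and a remainder by

$$
\Pi=1-K_t-\mathcal G^{-1},\qquad\Gamma_A=\langle A;\xi\rangle\mathcal G^{-1},\qquad\mathcal R(A,A')=\langle A;A'\rangle-\Gamma_A\mathcal G\Gamma_{A'}.\tag{12}
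$$

All three vanish to second order in $t_j$ when plane $j$ separates their arguments. Indeed, at $t_j=0$ the two half spaces are independent, and only the bilinear term of Eq. (10) contributes at first order. For $A$ on the left (L) and $A'$ on the right (R),

$$
\langle A;A'\rangle=t_j\,\langle A;\xi_{\rm L}\rangle\,\dot K\,\langle\xi_{\rm R};A'\rangle+O(t_j^2),\qquad\dot K=\partial K_t/\partial t_j.\tag{13}
$$

Applied to $\xi$ itself, this shows that the block of $\mathcal G^{-1}$ across the plane is $-t_j\dot K+O(t_j^2)$, which cancels $K_t$ in $\Pi$. The part of $\Gamma_A$ on the right receives the two first-order terms $\pm t_j\langle A;\xi_{\rm L}\rangle\dot K$, which cancel as well. Hence $\Gamma_A\mathcal G\Gamma_{A'}$ reproduces Eq. (13), and $\mathcal R=O(t_j^2)$.

The Schwarz lemma now supplies a factor $e^{-2\mu}$ for each separating plane. Moreover, $\Pi$ vanishes for $t=1$ and $\zeta=0$, where $\mathcal G=(1-K)^{-1}$, so the same lemma in $\zeta$ supplies a factor $\epsilon_1$. In the physical fluid, arguments at distance $r$ that are separated by $J$ planes therefore satisfy

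$$
\frac{|\Pi(B,B')|}{C\epsilon_1},\quad\frac{|\Gamma_A(B)|}{C^{|X|}\|A\|},\quad\frac{|\mathcal R(A,A')|}{C^{|X|+|X'|}\|A\|\|A'\|}\ \le\ e^{-\sigma r/2-2\mu J}.\tag{14}
$$

Because the cells break translation invariance, we pass to Bloch sums such as $\Pi(k)=\sum_B\Pi(0,B)e^{ikB_1}$. These act on square-integrable functions in one cell, and we take $|{\rm Re}\,k|\le\pi$ and $|{\rm Im}\,k|<2\mu$. Each $O_\nu$ is a sum of observables $e^{i\sqrt g\,u(\gamma)}$ on at most $Cm$ cells, and Eq. (6) allows us to sum the bounds (14) over $\gamma$. We test $O_\nu$ and $O_{\nu'}$ with $e^{-i(k+l)x_1}$ and $e^{i(k+l')x_1}$, where $l,l'\in2\pi\mathbb Z$. Since $h_{\nu\nu'}$ is translation invariant, Eqs. (7) and (12) give

$$
\delta_{ll'}\rho_\nu\rho_{\nu'}\hat h_{\nu\nu'}(k+l)=\Gamma_{\nu l}(k)\,[1-K(k)-\Pi(k)]^{-1}\,\Gamma'_{\nu'l'}(k)+\text{regular terms}\tag{15}
$$

for real $k$. Here $\Gamma_{\nu l}$ and $\Gamma'_{\nu'l'}$ are the Bloch sums of the two vertices, and the regular terms come from $\mathcal R$ and $O_{\nu\nu'}$. All of these are analytic in the strip and bounded uniformly in $l,l'$. Equation (15) thus continues $\hat h_{\nu\nu'}$ to complex $k$.

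The operator $1-K(k)$ is diagonal in plane waves, with entries $1-\hat K(k\mathbf e_1+\mathbf l)$ for $\mathbf l\in2\pi\mathbb Z^3$. By Eq. (8), only the entry $\mathbf l=0$ comes close to zero, and only near $k=\pm i$. Since $\Pi(k)=o(1)$, the inverse in Eq. (15) is bounded outside the discs $|k\mp i|<1/4$. Inside them, eliminating the other plane waves leaves the scalar denominator $1-\hat K(k)+o(1)$. By Rouché's theorem it has exactly one simple zero per disc, at $\pm i+o(1)$. The residue has rank one.

To evaluate the residue, we expand $O_\nu={\rm const}+i\sqrt g\,q_\nu*\psi+\dots$, where $q_\nu$ is the charge distribution of the marked clusters. At fixed $a$ the omitted terms have norm $O(gn)=o(\sqrt g\,n)$. They include $u-\psi$, which vanishes unless a nearby $\eta$ is nonzero, an event of product probability $O(e^{-c/g})$. By Eq. (6), clusters with one ion dominate $q_\nu$, so that for bounded $k$ in the strip

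$$
\hat q_\nu=n_\nu Z_\nu+o(n)\quad(\nu\ne0),\qquad\hat q_0=n_0\sum_\nu n_\nu Z_\nu G_\nu+o(n).\tag{16}
$$

The same expansion gives $\rho_\nu=n_\nu[1+o(1)]$.

A linear observable $A=(w,\xi)$ has $\Gamma_A=w$ exactly. On the rim of each disc, the first term of Eq. (15) for $l=l'=0$ therefore equals $-g[\hat q_\nu\hat q_{\nu'}/(D+1)+o(n^2)]$. Integration along the rim gives the residue, which is nonzero for ions. Being of rank one, it has the form $\alpha_{\nu l}\beta_{\nu'l'}$. Taking $l'=0$ and an ion $\nu'$, the factor $\delta_{ll'}$ forces $\alpha_{\nu l}=0$ for $l\neq0$. The cells thus produce no further poles. Finally, $\hat h_{\nu\nu'}$ is symmetric in the species, and real and even on the real axis. The two poles consequently lie at $\pm i\kappa$ with real $\kappa$, and their amplitudes factorize into real numbers.

Restoring units, we obtain our central result. For every $\delta\in(0,1/2)$ there is a density $n_*>0$ such that, for $n<n_*$,

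$$
\hat h_{\nu\nu'}(k)=-\frac{4\pi\lambda_{\rm B}Z^*_\nu Z^*_{\nu'}}{k^2+\kappa^2}+\hat h^{\rm rem}_{\nu\nu'}(k),\tag{17}
$$

where $\hat h^{\rm rem}_{\nu\nu'}$ is analytic and bounded for $|{\rm Im}\,k|<(2-\delta)/\lambda_{\rm D}$. As $n\to0$,

$$
\kappa\lambda_{\rm D}\to1,\qquad Z^*_\nu\to Z_\nu,\qquad Z_0^*=\sum_\nu n_\nu Z_\nu G_\nu+o(n).\tag{18}
$$

All estimates are uniform in the composition. At fixed ionic strength, every term of the expansions is continuous in the composition, and hence so are $\kappa$ and $Z^*_\nu$.

In real space, the pole contributes $-\lambda_{\rm B}Z^*_\nu Z^*_{\nu'}e^{-\kappa r}/r$. A contour shift shows that the remainder, averaged over any smooth radial bump, is $O(e^{-(2-\delta)r/\lambda_{\rm D}})$. All ion-ion correlations thus decay monotonically with the length $1/\kappa$. For the correlations of the solvent with any species $\nu$, itself included,

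$$
\lambda_{0\nu}=\frac1\kappa\quad\text{if }Z_0^*\ne0,\qquad\lambda_{0\nu}\le\frac{\lambda_{\rm D}}{2-\delta}<\frac1\kappa\quad\text{if }Z_0^*=0.\tag{19}
$$

Equation (18) has a simple reading. A solvent sphere changes the number of ions $\nu$ around it by $n_\nu G_\nu$, and it couples to the Debye mode through the net charge of this change.

We illustrate the criterion with three cases. In the symmetric HISM, $h_{0+}=h_{0-}$, whereas $Z_+^*$ and $Z_-^*$ have opposite signs. Hence $Z_0^*=0$ exactly. Likewise, $h_{++}=h_{--}$ gives $Z_+^*=-Z_-^*$, so the pole cancels from $h_{++}+h_{+-}$. This proves the coexistence predicted in Ref. [4] for all sufficiently low salt concentrations, with the quantitative separation $\lambda_{\rm cc}/\lambda_{\rm dd}\ge2-o(1)$.

For a 1:1 salt with unequal sizes, $Z_0^*=n_+(G_+-G_-)+o(n)$. If $G_+\ne G_-$, all species share one decay length at low concentration, as anticipated in Ref. [4].

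Unequal sizes do not imply a common decay length in general, however. Consider two monovalent cations and one monovalent anion, with $n_1=xn_-$ and $n_2=(1-x)n_-$. Suppose that $G_-$ lies strictly between $G_1$ and $G_2$. By Eq. (18), $Z_0^*$ changes sign as $x$ varies at fixed ionic strength. By continuity, it vanishes exactly at some

$$
x=\frac{G_--G_2}{G_1-G_2}+o(1).\tag{20}
$$

At this composition two asymptotic lengths coexist, although no two species are equivalent. Since $G_\nu\to-4\pi d_{0\nu}^3/3$ as $z_0\to0$, any diameters $d_1<d_-<d_2$ give an example at low solvent density, where Eq. (2) is proved. For $d_1=0.2$ nm, $d_-=d_0=0.3$ nm, and $d_2=0.4$ nm, the limiting value is $x\approx0.58$. The effect is a bulk analogue of the zero of the effective surface charge known from double layer theory [11]. Effective charges that arise from ion-specific interactions are also discussed in Ref. [12].

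Our conclusions have three limitations. First, we have not estimated $n_*$, and the proof does not reach the oscillatory regimes of concentrated electrolytes [1,4,6]. Second, Eq. (2) remains a hypothesis for dense solvents. Third, we bound the shorter length only from above. The branch point at $2i\kappa$ found in diagrammatic analyses [3,5] indicates that the factor two is optimal, but we do not prove this.

In summary, we proved that correlations in a dilute ion-solvent mixture are governed by one isolated Debye pole, with no other singularity below almost twice the Debye rate. This replaces the known exponential upper bounds [7,8] by the exact leading term, and the ionic statements also cover the solvent-free primitive model. Two decay lengths coexist precisely when the solvent carries no effective charge. Symmetry is one way to meet this condition, and mixing salts is another. The mixing ratio can therefore switch off the longest-ranged solvent correlations while leaving the ionic screening length essentially unchanged.

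---

## Supplemental Material

Given $\mu$, we choose the auxiliary parameters in the order $\theta$, $\theta'$, $\epsilon_K$, $R$, $\Lambda$, $a$, $g$, $L$. Each is taken sufficiently small, or sufficiently large in the case of $R$, $\Lambda$, and $L$.

### S1. Reference fluid

We use two standard tools. The first is the tree-graph bound [13]. Suppose that real pair energies satisfy $\sum_{i<j\in I}U_{ij}\ge-\sum_{i\in I}E_i$ for all subsets $I$, with $E_i\ge0$. Then the modulus of the sum of connected Mayer graphs is at most $e^{\sum E_i}\sum_{\rm trees}\prod(1-e^{-|U_{ij}|})$.

The second is tree summation. Suppose that nonnegative vertex weights $w$ and bond weights $f$ satisfy

$$
\int f(x,y)\,e^{\chi(y)}\,w({\rm d}y)\le\chi(x).\tag{S1}
$$

Then the trees rooted at $x$ sum to at most $e^{\chi(x)}$, by induction on their depth.

*Pure solvent.* The cumulants in Eq. (2) are sums of connected Mayer graphs in which the inserted spheres repel only the solvent. Give these spheres a small activity $z_{\rm c}$, and give each bond a factor $e^{r/\ell_0}$. Take $\chi=1$ for the solvent and a large constant $\chi$ for the inserted spheres. If $4\pi z_0d_0^3/3<1/e$, Eq. (S1) holds for large $\ell_0$ and small $z_{\rm c}$. The coefficient of $z_{\rm c}^{m-1}$ gives Eq. (2), and the series converges termwise as $L\to\infty$. For $m=2$ every graph contains a solvent sphere, so $G_\nu=-4\pi d_{0\nu}^3/3+O(z_0)$.

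*Stability.* Equation (4) gives $v_{\rm s}(r)=e^{-r/a}[1/(4\pi r)+1/(8\pi a)]$. Both terms are positive definite, and $\int v_{\rm s}e^{8r}{\rm d}^3r\le Ca^2$. In the first term we spread each charge over a shell of the smallest ionic diameter, reducing it so that its exterior potential is unchanged [14]. The energy including self-energies is then nonnegative. Hence $m$ nonoverlapping spheres have energy $U\ge-Em$ in units of $k_{\rm B}T$, where $E\le C(\lambda_{\rm B}/d_{\min}+g/a)$ is bounded.

*Proof of Eq. (6).* The reference activities are $z'_\nu=z_\nu e^{\vartheta Z_\nu+O(g/a)}$. The error term compensates the self-energy generated by $\phi$. The parameter $\vartheta\in[-1,1]$ has no effect on neutral configurations. We treat marked solvent spheres as a further solute with a small fixed activity $z_{\rm t}$, which is equivalent to replacing $z_0$ by $z_0+z_{\rm t}$.

The solutes have the weight $\langle\prod I\rangle_0\,e^{-U}$, where $U$ includes their mutual hard cores. Expand the average in cumulants and regard each cumulant as a molecule of $m$ spheres. The molecules interact pairwise and are stable with constants $Em+U_{\rm int}\ge0$, where $U_{\rm int}$ is the internal energy. In the tree-graph bound, $U_{\rm int}$ cancels against the internal Boltzmann factor. A bond between molecules is bounded by the sum of the bonds between their spheres.

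Now multiply the ion activities by $c/a^2$. Insert $e^{8\tau}$ for each molecule and $e^{8r}$ for each bond, and take $\chi=m$. By Eq. (2), the molecules rooted at a given sphere sum to at most $C$ times its activity. With $d$ the largest diameter, Eq. (S1) follows from

$$
C\,[z_{\rm t}d^3+(c/a^2)(nd^3+nga^2)]\le1.
$$

This holds for small $z_{\rm t}$ and $c$, since $ng\le1$ and $nd^3\to0$. Rooting the trees at an ion and removing the factors $c/a^2$ proves Eq. (6). Each solvent mark costs only the constant $z_0/z_{\rm t}$, and translation invariance allows any sphere to serve as the root. Marked clusters without ions are controlled directly by Eq. (2).

*Neutrality.* The reference charge density is $\sum_\nu Z_\nu n_\nu e^{\vartheta Z_\nu}+O(a^2n)$, and its slope in $\vartheta$ is at least $cn$. We choose its unique zero $\vartheta=O(a^2)$, which is continuous in the composition and converges as $L\to\infty$. A cluster with one ion then has the weight $n_\nu[1+O(a^2)]$. A marked solvent sphere at distance $r$ multiplies this by $n_0h^\infty_{0\nu}(r)$, whose range vanishes in Debye units. This gives Eq. (16).

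### S2. Gaussian kernel

For small $a$, the cubic $D+1$ in $k^2$ factorizes as $a^4(k^2+\kappa_a^2)(k^2+M_1^2)(k^2+M_2^2)$, with $\kappa_a\downarrow1$ and $aM_{1,2}\to1$. Put $y=(9-\kappa_a^2)/(k^2+9)$ and

$$
\hat T_*=\big[a^4(k^2+9)(k^2+M_1^2)(k^2+M_2^2)\big]^{-1/2}\exp\Big(\frac12\sum_{j=1}^N\frac{y^j}j\Big).
$$

Then $(D+1)\hat T_*^2=(1-y)\exp\sum_{j\le N}y^j/j$, which has the form (8). For $|{\rm Im}\,k|\le1-\sigma$ we have $|y|\le8/(8+\sigma+|{\rm Re}\,k|^2)$. There the expression equals $\exp(-\sum_{j>N}y^j/j)$. For large $N$, it differs from 1 by an arbitrarily small multiple of $(1+|k|)^{-10}$.

Fix such an $N$. For $|{\rm Im}\,k|\le5/2$, the function $\hat T_*$ is analytic and obeys $|\partial^\beta\hat T_*|\le C_\beta(1+|k|)^{-1-|\beta|}$ and $|\hat T_*|\ge c(1+|k|)^{-3}$, uniformly in $a$. A contour shift and integration by parts show that $T_*$ and all its derivatives are $O(e^{-5r/2})$ for $r\ge1$. Let $T$ be $T_*$ with a smooth radial cutoff at distance $R$. For large $R$, the quantity $|\hat T/\hat T_*-1|$ is bounded by an arbitrarily small multiple of $(1+|k|)^{-10}$ for $|{\rm Im}\,k|\le2$. This proves Eq. (8).

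It also follows that $K$ and its derivatives up to fourth order are bounded by an arbitrarily small multiple of $e^{-(1-\sigma)r}$. Localize $K$ smoothly near $B-B'$ and expand it in plane waves, each of which gives an operator of rank one. This bounds the trace norm of the block at distance $r$,

$$
\|K_{BB'}\|_1\le\epsilon_K^2\,e^{-(\mu+3\sigma)r},\tag{S2}
$$

for any prescribed $\epsilon_K$, with $R$ independent of $a$.

The weight $e^{(\xi,K\xi)/2}$ gives $\xi$ the covariance $(1-K)^{-1}$. It therefore gives $\psi=T*\xi$ the required covariance $(D+1)^{-1}$. In the product measure, $\langle\psi(x)^2\rangle\le C/a$, and $\langle|\nabla\psi(x)|^2\rangle$ is finite.

### S3. Local factors

*Exact representation.* We let $\phi$ wind around the periodic cube by multiples of $p$. This multiplies the weight of each particle configuration by

$$
\sum_{\mathbf w\in\mathbb Z^3}\exp\Big(-\tfrac12p^2|\mathbf w|^2L+\frac{2\pi i}L\,\mathbf w\cdot\sum_iZ_ix_i\Big)=1+O(e^{-p^2L/2}),
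$$

so the bulk limit is unchanged. Fields modulo $p$ now correspond one to one to pairs $(\psi,\eta)$, with $\psi$ periodic, that satisfy two local constraints. The jumps have zero circulation around every edge, and the mean $\bar u$ in every cell obeys $|\bar u|\le p/2$.

Let $e_2(y)=e^{iy}-1-iy$. In Eq. (5) we may replace $\phi$ by $u$, and the linear term vanishes because the reference fluid is neutral. Up to a constant, $\ln\Xi_{\rm ref}=-\int V(u)+\sum_XW_X$, where

$$
V(u)=-\sum_\nu n_\nu e_2(\sqrt gZ_\nu u),\qquad W_X=\int_XM'({\rm d}\gamma)\,e_2\big(\sqrt g\,u(\gamma)\big).
$$

Here $M'$ is $M$ minus the one-ion weights $n_\nu$. The integral runs over clusters whose ions occupy exactly the cells $X$.

Let $B^*$ and $B^{**}$ be the blocks of $3^3$ and $5^3$ cells centered at $B$. For arbitrary $\eta$, we define $S-s$ on $B$ by summing jumps along fixed paths in $B^*$. Put

$$
Q_B=\int_B(\psi^2+|\nabla\psi|^2),\qquad\mathcal E_B=\int_B(u^2+|\nabla u|^2),\qquad N_B=\sum_{\text{faces inside }B^*}\eta^2.
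$$

We always have $\mathcal E_B\le C(Q_B+N_B)$. If the circulation vanishes inside $B^{**}$, then $u$ jumps by $-\eta$ across the faces inside $B^*$. The Sobolev trace inequality then gives

$$
Q_B+N_B\le C\sum_{B'\subset B^*}\mathcal E_{B'}.\tag{S3}
$$

Since the valences have no common divisor, ${\rm Re}\,V(u)\ge c\,{\rm dist}(u,p\mathbb Z)^2$. If $|\bar u|\le p/2$, then $|\bar u|\le{\rm dist}(u,p\mathbb Z)+|u-\bar u|$ pointwise. The Poincaré inequality therefore yields a constant $c_1>0$ with

$$
\int_B\big[\tfrac12|\nabla u|^2+{\rm Re}\,V(u)\big]\ge c_1\mathcal E_B.\tag{S4}
$$

Each cell owns three faces, whose jumps $\eta\in p\mathbb Z$ have independent probabilities proportional to $e^{-\theta\eta^2}$. Substitute $\phi=\psi+S$ and extract $e^{-(\psi,(D+1)\psi)/2}$. This gives Eq. (9), where the factors $1+f_\alpha$ are the $e^{W_X}$ and

$$
\begin{aligned}F_B=\mathbb 1_B\exp\Big\{&\tfrac12Q_B-\int_B\big[\tfrac12|\nabla u|^2+V(u)+\psi D'S+a^2(\Delta S)^2+\tfrac12a^4|\nabla\Delta S|^2\big]\\&+\theta\sum_{\text{own faces}}\eta^2+\frac{c_1}{27}\sum_{B'\subset B^*}(\mathcal E^>_B-\mathcal E^>_{B'})\Big\}.\end{aligned}\tag{S5}
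$$

Here $D'=2a^2\Delta^2-a^4\Delta^3$. The indicator $\mathbb 1_B$ imposes zero circulation inside $B^{**}$ and $|\bar u|\le p/2$ on $B$. We set $\mathcal E_B^>=\mathcal E_B$ if $\mathcal E_B>g^{-1/4}$, and $\mathcal E_B^>=0$ otherwise. The last term cancels in the product over $B$. Its purpose is to share large energies among neighbors, so that each factor can be bounded separately.

*Bound on $F_B$.* Suppose first that the circulation vanishes inside $B^{**}$ and that $\mathcal E_{B'}\le g^{-1/4}$ throughout $B^*$. Equation (S3) gives $N_B<p^2$, so $N_B=0$ and $u=\psi$ on $B$. Then $F_B=\exp\int_B[\psi^2/2-V(\psi)]$. By the Sobolev inequality, the modulus of this exponent is at most $C\sqrt g\,Q_B^{3/2}\le Cg^{1/8}$.

In all other cases, $Y_B:=\sum_{B'\subset B^*}(Q_{B'}+N_{B'})\ge cg^{-1/4}$. Either $F_B=0$, or $\sum_{B^*}\mathcal E^>_{B'}\ge\frac1{27}\sum_{B^*}\mathcal E_{B'}$. In the latter case, Eqs. (S4) and (S3) give

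$$
\ln|F_B|\le\tfrac12Q_B+(Ca^2+\theta)(Q_B+N_B)-\frac{c_1}{27^2}\sum_{B'\subset B^*}\mathcal E_{B'}\le(\tfrac12-\theta)Q_B
$$

for small $\theta$ and $a$. This fixes $\theta$ independently of $R$. For any fixed $\theta'>0$ and small $g$, all cases combine to

$$
|F_B-1|\le Cg^{1/8}\exp\big[(\tfrac12-\theta)Q_B+\theta'Y_B\big].\tag{S6}
$$

*Bound on $W_X$.* Let $\omega_X=\Lambda^{-|X|}e^{-4\tau(X)}$, where $\tau(X)$ refers to the cell centers. A contributing cluster with $m$ ions has $|X|\le m$ and $\tau(X)\le\tau(\gamma)+m$. Using $|e_2(y)|\le y^2/2$, the Cauchy-Schwarz inequality, and Eq. (6), we find $|W_X|\le C_\Lambda a^2\omega_X^2\int_Xu^2$. Hence

$$
|e^{W_X}-1|\le C_\Lambda a\,\omega_X\exp\Big[Ca\,\omega_X\sum_{B\in X}\Big(\int_B\psi^2+N_B\Big)\Big].\tag{S7}
$$

*Bound on the Gaussian factors.* A singular value decomposition gives $|b_{BB'}|\le\|K_{BB'}\|_1\,y$, where $y$ is a nonnegative quadratic form of unit trace in $\xi$ on $B\cup B'$. For $|t_j|\le e^\mu$, Eq. (S2) then implies

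$$
|t_Xb+t_X^2(e^b-1-b)|\le2\epsilon_Ke^{-2\sigma r}\exp\big(2\epsilon_Ke^{-\sigma r}y\big).\tag{S8}
$$

### S4. Convergence

Write all deformed factors, the Gaussian ones included, as $1+\tilde f_\alpha$ with supports $X_\alpha$. The exponents in Eqs. (S6)–(S8) are nonnegative quadratic forms. We have $(1+k^2)\hat T^2\le1+C\epsilon_K^2$ for real $k$. Also, $\sum_{X\ni B}\Lambda_0^{-|X|}e^{-2\tau(X)}\le C$ for a large constant $\Lambda_0$. This follows from Eq. (S1), because $X$ has a spanning tree of length at most $2\tau(X)$. For small $\theta'$, $\epsilon_K$, and $a$, the sum of all exponents is therefore bounded, as a quadratic form, by

$$
\tfrac12(1-\theta)(\xi,\xi)+\tfrac14\theta\sum\eta^2.
$$

Any finite partial sum thus has the form $y=(\xi,\mathsf A\xi)+\sum_fw_f\eta_f^2$, with $0\le\mathsf A\le(1-\theta)/2$ and $0\le w_f\le\theta/4$. The Gaussian determinant formula, together with Jensen's inequality for the jumps, gives

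$$
\langle e^{(1+\theta/2)y}\rangle_{\rm prod}\le\exp\Big[C\Big({\rm tr}\,\mathsf A+\sum_fw_f\Big)\Big].
$$

The exponent on the right is additive over the factors. Each factor (S7) or (S8) contributes at most $C$, where we use $a\langle\psi^2\rangle\le C$. Each factor (S6) contributes a constant that depends on $a$ but not on $g$.

Every product of distinct $\tilde f_\alpha$ therefore has $L^{1+\theta/2}$ norm at most $\prod\epsilon_\alpha$. Here $\epsilon_\alpha$ is the prefactor in Eqs. (S6)–(S8) times the constant just found, with an extra $|\zeta t_X^2|$ for (S6) and (S7). The support of $W_X$ has at most $CR^3|X|$ cells and diameter at most $\tau(X)+CR$. Choosing $\Lambda\ge\Lambda_0e^{CR^3}$ and using $2\mu+\sigma<2$, we obtain

$$
\sup_B\sum_{\alpha:X_\alpha\ni B}\epsilon_\alpha e^{2|X_\alpha|+\sigma\,{\rm diam}X_\alpha}\le C\epsilon_K+|\zeta|\big(C_Ra+C_{R,a}\,g^{1/8}\big).\tag{S9}
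$$

The first constant is independent of $R$. Given $\epsilon\le1$, the right side is at most $\epsilon/3$ for small $\epsilon_K$ and $|\zeta|\le1/\epsilon_1$, with $\epsilon_1=o(1)$.

Add two source factors $1+\varsigma A$ and $1+\varsigma'A'$, with $|\varsigma|\,\|A\|e^{2|X|}\le1/3$ and likewise for $\varsigma'$. The norm is that of $L^{2+4/\theta}$, as Hölder's inequality requires. Expand the product and group factors with overlapping supports into polymers $P$. Independence turns the partition function into that of a hard-core polymer gas with weights $w(P)$.

We apply the Kotecký-Preiss theorem [15]. Suppose that functions $\chi,\ell\ge0$ satisfy $\sum_{P'}|w(P')|e^{\chi(P')+\ell(P')}\le\chi(P)$, where $P'$ runs over polymers that overlap $P$. Then the partition function does not vanish, and its logarithm is a sum over clusters of polymers. The clusters that overlap $P$, weighted with $e^{\sum\ell}$, have absolute sum at most $\chi(P)$.

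Let $\chi(P)$ be the number of cells of $P$, and let $\ell(P)=\sigma\sum{\rm diam}X_\alpha$, with the sources omitted. The hypothesis follows from Eq. (S9) by tree summation with $\chi(\alpha)=|X_\alpha|$. A cluster that contains both sources has $\sum\ell\ge\sigma\,{\rm dist}(X,X')$. Cauchy's estimate in $\varsigma$ and $\varsigma'$ thus bounds $\langle A\rangle$ and $\langle A;A'\rangle$ with the required decay. These bounds persist when all $\tilde f_\alpha$ are multiplied by a complex number of modulus at most $1/\epsilon$. The Schwarz lemma in that number gives Eq. (11).

The bounds are uniform in the volume, and each term converges as $L\to\infty$. The bulk limit therefore exists and inherits translation invariance from the periodic cubes. The deformed averages are defined in the same way, as limits over finite sets of cells, and they are analytic by uniform convergence. Finally, a cube rotated by a rational rotation matrix is tiled by the same cells for suitable $L\to\infty$, and it gives the same limit. Such rotations are dense, so the bulk correlations are isotropic.
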